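\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Not}[Thm]{Notation}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[The Grothendieck ring of $G(n,r)$ via roots of unity]{The Grothendieck ring of the Frobenius structure group via roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Severitt computed the Grothendieck ring of the structure group scheme of the geometric Frobenius morphism in odd characteristic. We give a short proof of his theorem which rests on a symmetry of characters at roots of unity. It is valid in every positive characteristic, including $2$.
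\end{abstract}
\maketitle

\section{Introduction}
Fix a field $k$ of characteristic $p>0$ and integers $n,r\geq 1$. Locally for the fppf topology, the geometric Frobenius morphism $X\rightarrow X^{(r)}$ of a smooth $n$-dimensional variety is a product with the spectrum of
\[R(n,r)=k[x_1,\ldots,x_n]/(x_1^{p^r},\ldots,x_n^{p^r}).\]
So the representations of the automorphism group scheme $G(n,r)$ of this algebra give vector bundles on $X^{(r)}$. Their Grothendieck ring $\Rep(G(n,r))$ was computed by Severitt \cite{Sev10}, \cite{Sev14}. His main result \cite[Theorem 7.1]{Sev14} says that, for $p\neq 2$, it is spanned by the modules of tensor fields together with the pullbacks from $G(n,r-1)$, or from $\GL_n$ if $r=1$. By iteration, it is a quotient of $\Rep(\GL_n)^{\oplus r+1}$.

Severitt first determines all irreducible representations, extending work of Nakano \cite{Nak92} and Abrams \cite{Abr96} for $r=1$. This takes a long calculation with Lie algebra operators, which is where $p=2$ is excluded. He also needs an equivariant form of Cartier's Theorem, carried from $r=1$ to general $r$ by induction from intermediate subgroups. We know of no other proof.

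The proof given here needs none of these steps. The coordinate $1+x_1$ exhibits automorphisms of $R(n,r)$ which force the character $f$ of any representation to satisfy
\[f(\zeta,t_2,\ldots,t_n)=f(\zeta^c,\zeta^{l_2}t_2,\ldots,\zeta^{l_n}t_n)\]
for $\zeta\in\C$ with $\zeta^{p^r}=1$ and integers $c,l_j$ with $p\nmid c$. Division by cyclotomic polynomials then shows that every symmetric solution of these equations is a combination of the characters of Severitt's generators. This proves his theorem for all $p$ (Theorem \ref{main}), and so settles the case $p=2$ left open in \cite[Remark 7.2]{Sev14}. His results on the ring structure and the relations follow in a few lines. In a last section, which is not part of the proof, we reverse his order of deduction and obtain the irreducible representations from the theorem.

Two ideas are borrowed. Premet \cite{Pre92} found the Weyl group $\GL_n(\mathbb{F}_p)$ of the torus spanned by the $(1+x_i)\partial/\partial x_i$ in the Jacobson--Witt algebra. Bois, Farnsteiner and Shu \cite[Section 6]{BFS14} used families of tori in restricted Lie algebras to show that such groups preserve weight multiplicities. Proposition \ref{symmetry} adapts this argument to the group scheme $\mu_{p^r}\times\Gm^{n-1}$, which retains integral weights in $n-1$ directions. Secondly, the way in which Lemma \ref{division} specializes, lifts and divides is familiar from supersymmetric polynomials \cite{Ste85} and from character rings of Lie superalgebras \cite{SV11}, \cite{HR18}. No result of these papers or of \cite{Sev14} is assumed below.

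\section{Basic Properties}
Write $q=p^r$, $R=R(n,r)$ and $G=G(n,r)$. For a commutative $k$-algebra $A$, the group $G(A)$ consists of the $A$-algebra automorphisms of $R_A=R\otimes_kA$. The linear substitutions $x_j\mapsto\sum_ia_{ij}x_i$ form a subgroup $\GL_n\subset G$. These groups are defined over $\mathbb{F}_p$, and we identify them with their Frobenius twists. All representations are finite dimensional.

Let
\[\Lambda=\Z[t_1^{\pm1},\ldots,t_n^{\pm1}]^{S_n}=\Z[e_1,\ldots,e_n,e_n^{-1}],\]
where $e_i$ is the $i$-th elementary symmetric polynomial. The character with respect to the diagonal torus $T\subset\GL_n$ is a ring homomorphism $\ch:\Rep(G)\rightarrow\Lambda$. We use the standard fact that the characters of the irreducible $\GL_n$-representations form a $\Z$-basis of $\Lambda$ \cite[II.2, II.5.8]{Jan03}. Let $\psi$ be the endomorphism $t_i\mapsto t_i^p$ of $\Lambda$, and put
\[U_s=\prod_{i=1}^n\frac{t_i^{p^s}-1}{t_i-1}\qquad(s\geq 0).\]

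We recall the two constructions which occur in the theorem. For $g\in G(A)$ let $J(g)=(\partial g(x_j)/\partial x_i)_{ij}$, a matrix over $R_A$. The chain rule gives $J(gh)=J(g)\,g(J(h))$. Hence $J(g)$ is invertible, and for each $\GL_n$-representation $V$ the formula
\[g(f\otimes v)=J(g)(g(f)\otimes v)\]
makes $\I(V)=R\otimes_kV$ a $G$-representation, the module of \emph{tensor fields} of type $V$.

For $r\geq2$, the subalgebra of $R_A$ generated by the $x_i^p$ is stable under $G(A)$ and is a copy of $R(n,r-1)_A$. Restriction to it is a homomorphism
\[T_r:G(n,r)\rightarrow G(n,r-1).\]
It raises the coefficients of each $g(x_j)$ to the $p$-th power and truncates. For $r=1$, the $p$-th powers of the entries of $J(g)$ lie in $A$, and they define a homomorphism $P_1:G(n,1)\rightarrow\GL_n$.

\begin{Not}
In order to treat all $r$ alike, we set $G(n,0)=\GL_n$ and $T_1=P_1$.
\end{Not}

For $g\in\GL_n$ we have $J(g)=g$, and $T_r$ restricts to the Frobenius morphism of $\GL_n$. Therefore
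\begin{equation}\label{characters}
\ch\I(V)=U_r\ch V,\qquad \ch T_r^{\ast}W=\psi(\ch W).
\end{equation}

\section{The Character Map}
We first check that characters determine classes in $\Rep(G)$. This is the usual lowest weight argument; compare \cite[Proposition 3.7, Lemma 7.3]{Sev14}.

The scalar matrices grade each $G$-representation $M=\bigoplus_m M_m$ by $\GL_n$-subrepresentations, and $\ch M_m$ is the component of degree $m$ of $\ch M$. For $M\neq0$, let $M_{\min}$ be the nonzero $M_m$ of least degree.

\begin{Prop}\label{injective}
If $M$ is an irreducible $G$-representation, then $M_{\min}$ is an irreducible $\GL_n$-representation which determines $M$ up to isomorphism. The map $\ch:\Rep(G)\rightarrow\Lambda$ is injective.
\end{Prop}
\begin{proof}
By removing first the constant and then the linear terms of the $g(x_j)$, we can write any $g\in G(A)$ as $u^+hu^-$. Here $u^-$ is a translation, $h\in\GL_n(A)$, and $u^+(x_j)=x_j+(\text{terms of degree}\geq2)$. For a variable scalar $s$, the conjugate $su^{\pm}s^{-1}$ is polynomial in $s^{\pm1}$ and becomes the identity at $s^{\pm1}=0$. Hence, on any representation $M\neq0$, the operator $u^+-1$ strictly raises degrees and $u^--1$ strictly lowers them.

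So if $V$ is a $\GL_n$-subrepresentation of $M_{\min}=M_m$, then $gV\subset(V\oplus M_{>m})\otimes A$ for all $A$ and all $g\in G(A)$. Thus the $G$-subrepresentation $\langle V\rangle$ generated by $V$ satisfies
\[\langle V\rangle\cap M_{\min}=V.\]
In particular, $M_{\min}$ is irreducible if $M$ is. Suppose that $M$ and $M'$ are irreducible, and let $V\subset(M\oplus M')_{\min}$ be the graph of an isomorphism $M_{\min}\cong M'_{\min}$. Then $\langle V\rangle$ is a nonzero proper subrepresentation of $M\oplus M'$, hence irreducible. Both of its projections are nonzero, so $M\cong\langle V\rangle\cong M'$.

Finally, the part of least degree of a nontrivial relation between characters of irreducible $G$-representations would now be a nontrivial relation between characters of irreducible $\GL_n$-representations. There is no such relation.
\end{proof}

Next we bound the image of $\ch$.

\begin{Def}
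For $s\geq0$, let $\Lambda_s$ be the subring of all $f\in\Lambda$ such that
\begin{equation}\label{star}
f(\zeta,t_2,\ldots,t_n)=f(\zeta^c,\zeta^{l_2}t_2,\ldots,\zeta^{l_n}t_n)
\end{equation}
for all $\zeta\in\C$ with $\zeta^{p^s}=1$ and all $c,l_2,\ldots,l_n\in\Z$ with $p\nmid c$.
\end{Def}

Note that $\Lambda=\Lambda_0\supset\Lambda_1\supset\cdots$ and $\psi^s(\Lambda)\subset\Lambda_s$.

\begin{Prop}\label{symmetry}
The character of every $G(n,r)$-representation $M$ lies in $\Lambda_r$.
\end{Prop}
\begin{proof}
Consider the diagonalizable group scheme $D=\mu_q\times\Gm^{n-1}\subset T$. For a character $(i,\nu)\in\Z/q\times\Z^{n-1}$ of $D$, let $m(i,\nu)$ be its multiplicity in $M$. For $\zeta\in\C$ with $\zeta^q=1$ we have
\[(\ch M)(\zeta,t_2,\ldots,t_n)=\sum_{i,\nu}m(i,\nu)\,\zeta^i\,t_2^{\nu_2}\cdots t_n^{\nu_n}.\]
So it suffices to show that $m(i,\nu)=m(ci+\sum_jl_j\nu_j,\nu)$.

Let $a$ be an indeterminate, and let $(z,t_2,\ldots,t_n)\in D$ act on $R_{k[a]}$ by
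\[x_1+a\mapsto z(x_1+a),\qquad x_j\mapsto t_jx_j\quad(j\geq2).\]
This is well defined, as the image $zx_1+(z-1)a$ of $x_1$ has $q$-th power zero. We obtain a homomorphism $\rho_a:D_{k[a]}\rightarrow G_{k[a]}$. A representation of a diagonalizable group scheme over any ring is the direct sum of its weight spaces \cite[I.2.11]{Jan03}. Those of $M\otimes k[a]$ are therefore free $k[a]$-modules, and they specialize at $a=0$ and $a=1$ to the weight spaces of $M$ under $\rho_0$ and $\rho_1$. As $\rho_0$ is the inclusion of $D$, we may compute $m(i,\nu)$ with $\rho_1$.

Put $y=1+x_1$, so that $R=k[y,x_2,\ldots,x_n]/(y^q-1,x_2^q,\ldots,x_n^q)$. The substitution
\[w:\quad y\mapsto y^c,\qquad x_j\mapsto y^{l_j}x_j\quad(j\geq2)\]
respects these relations and permutes the basis of monomials in $y,x_2,\ldots,x_n$. Thus $w\in G(k)$. Evaluation on $y,x_2,\ldots,x_n$ shows that
\[\rho_1(z,t_2,\ldots,t_n)\,w=w\,\rho_1(z^c,z^{l_2}t_2,\ldots,z^{l_n}t_n).\]
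Hence $w$ maps the $\rho_1$-weight space of $M$ of weight $(i,\nu)$ isomorphically onto that of weight $(ci+\sum_jl_j\nu_j,\nu)$.
\end{proof}

\section{The Grothendieck Ring}
It remains to solve the equations \eqref{star}. We will use the following observation. Let $P\in\Z[t]$ be a monic divisor of $t^q-1$, and suppose that $f\in\Lambda$ vanishes whenever $t_1$ is a root of $P$. Then
\begin{equation}\label{divides}
f\in P(t_1)\cdots P(t_n)\Lambda.
\end{equation}
Indeed, $f$ is divisible by $P(t_1)$, hence by every $P(t_i)$, and these are pairwise coprime in the factorial ring $\Z[t_1^{\pm1},\ldots,t_n^{\pm1}]$.

\begin{Lem}\label{division}
For all $r\geq0$, the ring $\Lambda_r$ is contained in
\[\Sigma_r:=\sum_{s=0}^r\psi^s(U_{r-s}\Lambda).\]
\end{Lem}
\begin{proof}
We use induction on $r$, starting from $\Sigma_0=\Lambda$. Let $r\geq1$ and $f\in\Lambda_r$, and let $\zeta$ be a primitive $q$-th root of unity. By \eqref{star}, the symmetric Laurent polynomial $f(\zeta,t_2,\ldots,t_n)$ over $\Z[\zeta]$ is invariant under the Galois group of $\mathbb{Q}(\zeta)$ and under each substitution $t_j\mapsto\zeta t_j$. Hence
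\[f(\zeta,t_2,\ldots,t_n)=h'(t_2^q,\ldots,t_n^q)\]
for a symmetric Laurent polynomial $h'$ over $\Z$ in $n-1$ variables (an integer if $n=1$).

There is an $h\in\Lambda$ with $h(1,t_2,\ldots,t_n)=h'(t_2,\ldots,t_n)$. To see this, let $e_i'$ be the elementary symmetric polynomials in $t_2,\ldots,t_n$. Setting $t_1=1$ sends $e_i$ to $e_i'+e_{i-1}'$ and $e_n^{-1}$ to $(e_{n-1}')^{-1}$, so the image of $\Lambda$ contains all $e_i'$ and $(e'_{n-1})^{-1}$.

Now $f-\psi^r(h)$ vanishes at $t_1=\zeta$, and so at all roots of the cyclotomic polynomial $\Phi_q$. By \eqref{divides} there is an $f'\in\Lambda$ with
\[f=\psi^r(h)+\Theta f',\qquad\text{where}\quad\Theta=\prod_{i=1}^n\Phi_q(t_i)=\prod_{i=1}^n\frac{t_i^{p^r}-1}{t_i^{p^{r-1}}-1}.\]
Both $\Theta=\psi^{r-1}(U_1)$ and $\Theta f'=f-\psi^r(h)$ lie in $\Lambda_{r-1}$. Moreover $\Theta(\eta,t_2,\ldots,t_n)\neq0$ if $\eta^{p^{r-1}}=1$. So we may cancel $\Theta$ in the equations defining $\Lambda_{r-1}$, and we get $f'\in\Lambda_{r-1}\subset\Sigma_{r-1}$. Since $\Theta\,\psi^s(U_{r-1-s})=\psi^s(U_{r-s})$ for $s<r$, it follows that $f\in\Sigma_r$.
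\end{proof}

We can now prove Severitt's theorem, with no restriction on $p$.

\begin{Thm}\label{main}
The homomorphisms of abelian groups
\[\binom{\I}{P_1^{\ast}}:\Rep(\GL_n)\oplus\Rep(\GL_n^{(1)})\rightarrow\Rep(G(n,1))\]
and, for $r\geq2$,
\[\binom{\I}{T_r^{\ast}}:\Rep(\GL_n)\oplus\Rep(G(n,r-1)^{(1)})\rightarrow\Rep(G(n,r))\]
are surjective. Moreover, $\ch$ is a ring isomorphism from $\Rep(G(n,r))$ onto $\Lambda_r=\Sigma_r$.
\end{Thm}
\begin{proof}
We have $\ch\Rep(G(n,0))=\Lambda=\Sigma_0$. Let $r\geq1$ and assume that $\ch\Rep(G(n,r-1))=\Sigma_{r-1}$. Let $B\subset\Rep(G(n,r))$ be the image of the map in question. By \eqref{characters}, Proposition \ref{symmetry} and Lemma \ref{division},
\[\Sigma_r=U_r\Lambda+\psi(\Sigma_{r-1})=\ch B\subset\ch\Rep(G(n,r))\subset\Lambda_r\subset\Sigma_r.\]
So equality holds throughout, and $B=\Rep(G(n,r))$ by Proposition \ref{injective}.
\end{proof}

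In terms of characters, the surjection of the theorem is
\[\Lambda\oplus\Lambda_{r-1}\rightarrow\Lambda_r,\qquad(b,a)\mapsto U_rb+\psi(a).\]
Multiplying out shows that it is a ring homomorphism for Severitt's product
\[(b,a)(b',a')=(\psi(a)b'+\psi(a')b+U_rbb',\,aa').\]
We also recover its kernel \cite[Proposition 7.4, Corollary 7.5]{Sev14}. Put
\[\delta=\prod_{i=1}^n(t_i-1)=\sum_{i=0}^n(-1)^{n-i}e_i.\]

\begin{Prop}\label{kernel}
The solutions $(b,a)\in\Lambda\oplus\Lambda$ of $U_rb+\psi(a)=0$ are the pairs $(\delta\psi(h),-U_{r-1}\delta h)$ with $h\in\Lambda$. All of them lie in $\Lambda\oplus\Lambda_{r-1}$.
\end{Prop}
\begin{proof}
These pairs are solutions since $U_r\delta=\psi(U_{r-1}\delta)$, and we have $U_{r-1}\Lambda\subset\Sigma_{r-1}=\Lambda_{r-1}$. Conversely, let $(b,a)$ be a solution. If $\zeta^q=1$ and $\zeta\neq1$, then $U_r$ vanishes at $t_1=\zeta$, so $a$ vanishes at $t_1=\zeta^p$. These $\zeta^p$ are all the roots of $t^{q/p}-1$. Hence $a=-U_{r-1}\delta h$ for some $h\in\Lambda$ by \eqref{divides}, and $a$ determines $b$.
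\end{proof}

\section{Irreducible Representations}
As an application, we derive the description of the irreducible representations in \cite[Propositions 6.2, 6.6, 6.7]{Sev14}, again for all $p$.

For a dominant weight $\lambda$, let $L(\lambda)$ be the irreducible $\GL_n$-representation of highest weight $\lambda$. Its character $\chi_\lambda$ is homogeneous of degree $|\lambda|=\sum_i\lambda_i$. Let $\omega_i$ be the highest weight of $\bigwedge^ik^n=L(\omega_i)$, for $0\leq i\leq n$. We can write uniquely $\lambda=\lambda^0+p\mu$, where $\mu$ is dominant and $\lambda^0=\sum_{i=1}^nm_i\omega_i$ with $0\leq m_i<p$. Steinberg's Tensor Product Theorem \cite[II.3.16]{Jan03} states that
\[L(\lambda)\cong L(\lambda^0)\otimes L(\mu)^{[1]},\]
where $[1]$ denotes pullback by Frobenius. We say that $\lambda$ has \emph{type $i$} if $\lambda^0=\omega_i$, and that it is \emph{typical} if it has none of the types $0,\ldots,n$. The $\chi_\lambda$ of type $i$ form a basis of $e_i\psi(\Lambda)$. The \emph{terms} of an element of $\Lambda$ will be those of its expansion in the $\chi_\lambda$.

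The degrees of $\I(L(\lambda))$ range from $|\lambda|$ to $|\lambda|+N$, where $N=n(q-1)$.

\begin{Lem}\label{top}
The representation $\I(L(\lambda))$ has a unique irreducible subrepresentation $L(\lambda,G)$. It satisfies $L(\lambda,G)_{\min}=L(\lambda)$, and every irreducible $G$-representation arises in this way. No proper subrepresentation of $\I(L(\lambda))$ has a nonzero component of degree $\geq|\lambda|+N$.
\end{Lem}
\begin{proof}
Translations act only on the factor $R$. Expanding the universal translation, we see that subrepresentations are stable under the operators $x^K\otimes v\mapsto\binom{K}{I}x^{K-I}\otimes v$ for $I\in\{0,\ldots,q-1\}^n$. Given a nonzero vector $\sum x^K\otimes v_K$, choose $I$ of maximal degree with $v_I\neq0$. The corresponding operator maps the vector to $1\otimes v_I$. So every nonzero subrepresentation contains $1\otimes L(\lambda)$. With Proposition \ref{injective}, this gives all assertions but the last.

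The component $(x_1\cdots x_n)^{q-1}\otimes L(\lambda)$ of degree $|\lambda|+N$ is irreducible for $\GL_n$. It generates $\I(L(\lambda))$ under the same operators, since $\binom{q-1}{i}=(-1)^i$ in $k$ for $0\leq i<q$.
\end{proof}

Let $\Omega^i=\I(\bigwedge^ik^n)$ be the differential $i$-forms on $R$ with their natural action. If $\lambda=\omega_i+p\mu$ with $i\geq1$, the exterior derivative gives a nonzero map
\[d\otimes\id:\ \I(L(\omega_{i-1}+p\mu))=\Omega^{i-1}\otimes L(\mu)^{[1]}\longrightarrow\Omega^i\otimes L(\mu)^{[1]}=\I(L(\lambda)).\]
It is equivariant, because $d$ commutes with automorphisms and $J(g)$ acts on $L(\mu)^{[1]}$ by a matrix over $A[x_1^p,\ldots,x_n^p]$, whose entries are killed by $d$.

\begin{Cor}
Let $\lambda=\lambda^0+p\mu$ be dominant.
\begin{enumerate}
\item If $\lambda$ has type $0$, then $L(\lambda,G)\cong T_r^{\ast}L(\mu,G(n,r-1))$, where $L(\mu,G(n,0))=L(\mu)$.
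\item If $\lambda$ has type $i\geq1$, then $L(\lambda,G)$ is the image of $d\otimes\id$.
\item If $\lambda$ is typical, then $L(\lambda,G)=\I(L(\lambda))$.
\end{enumerate}
\end{Cor}
\begin{proof}
Given a point of $G(n,r-1)(A)$, adjoin $p$-th roots of its coefficients to $A$. Over this faithfully flat extension, the roots are the coefficients of an endomorphism of $R$ with invertible linear part. It is an automorphism, and it lifts the given point along $T_r$. Hence $T_r^{\ast}$ preserves irreducibility, and (1) follows by comparing the components of least degree.

Now suppose that $\lambda$ does not have type $0$. By Theorem \ref{main},
\[f:=\ch L(\lambda,G)\equiv U_rb\pmod{\psi(\Lambda)}\]
for some $b\in\Lambda$. By Proposition \ref{kernel} we may add any
\[\delta\psi(h)=\sum_i(-1)^{n-i}e_i\psi(h)\]
to $b$. We choose $b$ without terms of type $0$, and we make a second choice $b'=b+\delta\psi(h)$ without terms of type $n$. Subscripts will denote homogeneous components.

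The lowest component of $f$ is $\chi_\lambda\notin\psi(\Lambda)$, so $b\neq0$. If $m$ is the least degree in $b$, then $f_j\equiv b_j$ modulo $\psi(\Lambda)$ for all $j\leq m$. As $b$ has no terms of type $0$, this forces $m=|\lambda|$ and $b_m=\chi_\lambda$.

Likewise $b'\neq0$. If $m'$ is the greatest degree in $b'$, then $f_{m'+N}\equiv e_n^{q-1}b'_{m'}$ modulo $\psi(\Lambda)$. As $b'_{m'}\notin e_n\psi(\Lambda)=e_n^{1-q}\psi(\Lambda)$, we conclude that
\[L(\lambda,G)_{m'+N}\neq0.\]

If $\lambda$ is typical, then $\chi_\lambda$ does not occur in $\delta\psi(h)$, so it occurs in $b'$. Thus $m'\geq|\lambda|$, and Lemma \ref{top} gives (3).

If $\lambda$ has type $i\geq1$, put $\lambda'=\omega_{i-1}+p\mu$. The coefficients of $\chi_\lambda$ and $\chi_{\lambda'}$ are $1$ and $0$ in $b$, and they have sum zero in $\delta\psi(h)$. So one of these two characters occurs in $b'$, and $m'\geq|\lambda'|$. The image of $d\otimes\id$ is nonzero, hence contains $L(\lambda,G)$. The preimage of $L(\lambda,G)$ therefore has a nonzero component of degree $m'+N\geq|\lambda'|+N$. By Lemma \ref{top} it is all of $\I(L(\lambda'))$, which proves (2).
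\end{proof}

\end{document}
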